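# Spatiotemporal Čech Complexes and the Evasion Problem in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The evasion problem asks whether an intruder can avoid a set of moving sensors that do not know their own positions. A necessary and sufficient criterion based on local measurements has been available only in the plane, and only when the covered region is connected at all times.

We give such a criterion in every dimension. The sensors record Čech complexes at a sensing radius and at a communication radius, together with the orientations of the directions to their neighbors. They measure no distances or angles. The motion need only be continuous, and the covered region may be disconnected, provided that the communication network is connected. The criterion is stated in a Čech version of the spatiotemporal filtration of Kim and Mémoli, and it is stable under sampling in time.

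When the communication radius is at least three times the sensing radius and the motion is generic, we decide evasion in polynomial time in each fixed dimension.

## 1 Introduction

**Coverage by sensors without coordinates.** Finitely many sensors move in a bounded region of $\mathbb R^d$, and each detects whatever comes within unit distance. The *evasion problem* of de Silva and Ghrist [9] is to decide, from the local observations of the sensors, whether a continuously moving intruder can avoid all of them. The homological test of [9] and its zigzag version in [1] can certify capture, but not escape. Adams and Carlsson [1] proved that no test based only on the time-varying Čech complex can do both.

**Lack of a measurable criterion beyond the plane.** Adams and Carlsson also gave a necessary and sufficient criterion for stronger sensors [1, Theorem 3], which is implemented in [2]. It uses cyclic orders of neighbors and the alpha complex, which the sensors obtain by measuring distances. It requires that $d=2$, that the covered region is always connected, and that the complex changes finitely often.

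Ghrist and Krishnan [11] and Carlsson and Filippenko [5] found necessary and sufficient criteria in every dimension. Their inputs are, respectively, a positive cone in the cohomology of the covered region and cup products on its boundary. As pointed out in [2, Section 2], these works do not address how local sensors could measure such inputs. This leaves the problem of finding a criterion for $d\ge3$ which

- (a) is necessary and sufficient, and uses only local measurements, and
- (b) can be evaluated efficiently.

**Motivation for a spatiotemporal filtration.** Kim and Mémoli [13] observed that the separate instants of a dynamic metric space do not capture its behavior. They index a complex by a *time interval* and a *scale*, using the smallest distances attained during the interval. The resulting family is monotone, and an error in time can be traded for an error in scale.

We apply this idea to Čech complexes and use both kinds of parameter. Enlarging the interval relates uncovered regions at different times. This works even when the complex changes infinitely often, as it can for the Brownian sensors of [2]. Enlarging the scale joins the components of the covered region and reveals their relative positions.

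**Contributions.** For (a), we ask each sensor for the *signs* of the determinants of the directions to its neighbors. In $\mathbb R^3$, it reports whether three neighbors appear in clockwise or counterclockwise order. We prove that such orientation data and two Čech complexes determine whether an evasion path exists (Theorem 4.1). To our knowledge, this is the first necessary and sufficient criterion from local data for $d\ge3$.

For (b), we give a polynomial time algorithm for generic motions when the communication radius is at least three times the sensing radius (Theorem 4.2). We also show that data sampled in time decide evasion up to a controlled error in the sensing radius (Theorem 4.6).

The main difficulty is that the data specify neither the alpha complex nor which Čech simplices cross (Example 2.5). We show that the alpha complex of any one configuration remains embedded in every other configuration with the same data. Our algorithm never finds this complex. It solves linear programs whose correctness follows from the existence of the complex.

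**Other related work.** The space of all evasion paths is studied in [5, 6]. The question in [1] about Čech complexes with cyclic orders concerns weaker planar data, and we do not address it. We use weighted alpha complexes [10] and lexicographic extensions of oriented matroids [4]. Lemma 6.1 is the classical radical hyperplane argument; a planar relative for Rips complexes appears in [7]. Our linear programs are modeled on the virtual chambers of [8]. Linear programming is also used in [11], with the positive cones given as input.

**Organization.** Section 2 defines networks and their records, and Section 3 sets up winding classes. Section 4 states the theorems. Section 5 describes the algorithm, and Section 6 supplies the remaining proofs.

## 2 Mobile sensor networks

Fix $d\ge2$ and a finite set $V$ of sensors. Balls are closed, and cohomology has real coefficients. We write $\sigma+a$ for $\sigma\cup\{a\}$ and $\sigma-a$ for $\sigma\setminus\{a\}$.

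### 2.1 Definition of mobile networks

A *configuration* is an injective map $P:V\to\mathbb R^d$. When $P$ is understood, we identify sensors with their positions and write $\langle\sigma\rangle$ for the convex hull of $\sigma\subset V$. We say that $P$ is in *general position* if any $d+1$ sensors are affinely independent. Let $X^r(P)$ be the union of the balls $B(v,r)$, and let the Čech complex $K^r(P)$ be their nerve. The *sensing radius* is $1$, and we omit the superscript when $r=1$.

**Definition 2.1 (Mobile network).** A *mobile network* is a continuous family $(P_t)_{t\in[0,1]}$ of configurations, with a set $F\subset V$ of immobile *fence* sensors. We require that the complement of $\Phi:=\bigcup_{v\in F}B(v,1)$ has exactly one bounded component $\Omega$. We abbreviate $X^r_t:=X^r(P_t)$ and $K^r_t:=K^r(P_t)$.

**Definition 2.2 (Evasion path).** The *clearance* of a continuous map $s:[0,1]\to\Omega$ is the minimum of $|s(t)-P_t(v)|$ over all $t$ and all $v\notin F$. An *evasion path* is such a map with clearance greater than $1$.

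In the language of [1], $\Omega$ is the part of the domain not covered by the fence. We do not clip the balls to the domain.

### 2.2 The record of a configuration

Fix a *communication radius* $R\ge1$. Distinct sensors are *neighbors* if their distance is at most $2R$.

**Definition 2.3 (Record).** The *orientation data* at $v$ consist of

1. the signs of $\det(u_1-v,\dots,u_d-v)$ for all neighbors $u_1,\dots,u_d$ of $v$, and
2. the sign patterns of the linear dependences among the vectors $u-v$, where $u$ ranges over the neighbors of $v$.

The *record* of $P$ consists of $K(P)$, $K^R(P)$, and the orientation data at every sensor.

Orientation data depend only on directions, and each sensor may use its own right-handed frame. Item 2 matters only in degenerate positions, by the following fact.

**Fact 2.4 ([4, Section 3.5]).** For a finite family of vectors spanning $\mathbb R^d$, the signs of the determinants determine the sign patterns of the dependences. Conversely, these patterns determine the signs of the determinants up to one global sign.

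**Example 2.5 (Records do not determine crossings).** Let $d=3$ and $R=1$. Put a sensor $a$ at the origin, and consider

$$P:\quad b_\pm=(1.9,\pm0.1,0),\qquad c_\pm=(0.05,0,\pm0.9),$$
$$P':\quad b_\pm=(0.05,\pm0.9,0),\qquad c_\pm=(1.9,0,\pm0.1).$$

Both Čech complexes consist of the triangles $ab_+b_-$ and $ac_+c_-$, and the orientation data agree. The edge $c_+c_-$ pierces the first triangle in $P$ and misses it in $P'$.

### 2.3 The spatiotemporal Čech filtration

Let $\operatorname{rad}$ denote the radius of the smallest enclosing ball.

**Definition 2.6 (Spatiotemporal Čech filtration).** For a closed interval $I\subset[0,1]$ and $r>0$, let

$$K^r_I:=\Big\{\sigma\subset V:\ \min_{t\in I}\operatorname{rad}P_t(\sigma)\le r\Big\}=\bigcup_{t\in I}K^r_t .$$

This complex grows with $I$ and $r$. Its $1$-skeleton is that of the spatiotemporal Rips complex of [13] at $(I,2r)$. We call $I$ an *$\varepsilon$-window* if $|P_t(v)-P_u(v)|\le\varepsilon$ for all $v\in V$ and $t,u\in I$. In that case,

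$$B(P_u(v),r)\subset B(P_t(v),r+\varepsilon)\quad\text{and}\quad K^r_t\subset K^r_I\subset K_t^{r+\varepsilon}\qquad(t,u\in I).\tag{1}$$

## 3 Winding classes

### 3.1 Nerves and Alexander duality

A *convex family* is a family $C=(C_v)_{v\in V}$ of compact convex subsets of $\mathbb R^d$, possibly empty. Write $C\le C'$ if $C_v\subset C'_v$ for all $v$.

**Fact 3.1 (Nerve theorem [3, Section 3]).** There is a homotopy equivalence from the nerve of $C$ to its union which maps each simplex $\sigma$ into $\bigcup_{v\in\sigma}C_v$.

The last set is star-shaped, so any two maps with this property are homotopic, by induction over skeleta. We may therefore identify the cohomology of the nerve with that of the union, compatibly with restriction along $C\le C'$.

For balls, the linear map that sends each vertex to its center has this property. Indeed, if $y$ lies in all balls of $\sigma$ and $x=\sum\lambda_vv\in\langle\sigma\rangle$, then

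$$\sum\lambda_v\big(|x-v|^2-|y-v|^2\big)=-|x-y|^2\le0,$$

so $x$ lies in one of these balls.

Let $Y$ be a finite union of compact convex sets. A *face* of $Y$ is a component of $\mathbb R^d\setminus Y$. Taking winding numbers of $(d-1)$-cycles about a point of a face $h$ defines a class $w_h\in H^{d-1}(Y)$. It is zero for the unbounded face. Let $W(Y)$ be the set of all these classes.

**Fact 3.2 (Alexander duality [12, Section 3.3]).** The classes $w_h$ of the bounded faces form a basis of $H^{d-1}(Y)$. In particular, the classes of all faces are affinely independent.

If $Y\subset Y'$, the class of a face of $Y'$ restricts to the class of the face of $Y$ containing it.

**Lemma 3.3.** If $Y\subset Y'$ induces an isomorphism on $H^{d-1}$, then restriction maps $W(Y')$ bijectively onto $W(Y)$.

*Proof.* Restriction is injective, and the two sets have the same size by Fact 3.2. ∎

We write $W(P)\subset H^{d-1}(K(P))$ for $W(X(P))$.

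**Definition 3.4 (Root).** A *root* of $P$ is a class $w_h-w_k$, where $h\ne k$ are faces of $X(P)$. In a mobile network, a root is *separating* if its restriction to the subcomplex spanned by the fence is nonzero. Equivalently, exactly one of $h,k$ lies in $\Omega$. We call that one the *inner face* of the root.

The inner face is well defined by affine independence.

### 3.2 Flags

Let $L$ be a complex with vertex set $V$ whose edges join neighbors. We say that $P$ *embeds* $L$ if the linear map $|L|\to\mathbb R^d$ is injective. We work in one of two situations:

- (E) $P$ embeds $L$;
- (G) $P$ is in general position.

Let $Z(L)$ be the space of $(d-1)$-cycles of $L$. A point $y$ on no $(d-1)$-simplex of $L$ has a winding functional $w_y\in Z(L)^*$. We regard $H^{d-1}(L)$ as the subspace of functionals that vanish on boundaries.

Fix an orientation of every $d$-element set $\beta\subset V$. Its *positive side* consists of the points $u$ for which the simplex $(u,\beta)$ is positively oriented. Given a generic path from $y$ to $y'$, let $\psi(\beta)$ count its crossings of $\langle\beta\rangle$, with sign $+$ toward the positive side. Then

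$$w_{y'}(z)-w_y(z)=\psi(z)\qquad(z\in Z(L)).\tag{2}$$

**Definition 3.5 (Flag).** A *flag* of $L$ is one of the following.

1. A *full flag* is an ordered $(d-1)$-simplex $(u_0,\dots,u_{d-1})$ of $L$, with a choice of its positive or negative side.
2. A *short flag* is an ordered pair $(u_0,u_1)$ of neighbors contained in no $(d-1)$-simplex of $L$. In situation (E), we require it to be an edge of $L$.

Complete the vectors $b_i:=u_i-u_0$ to a basis $b_1,\dots,b_d$, with $b_d$ pointing to the chosen side if the flag is full. The *base point* of the flag $f$ is

$$y_f:=u_0+\varepsilon_1b_1+\dots+\varepsilon_db_d,$$

where each $\varepsilon_i>0$ is sufficiently small given the earlier ones. We put $w_f:=w_{y_f}$.

Base points obey a *side rule*. Relative to a hyperplane spanned by sensors, $y_f$ lies on the side of the first $u_i$ not on that hyperplane. If $f$ is full and there is no such $u_i$, it lies on the chosen side. Hence $w_f$ is independent of the choices for a full flag. The same holds for a short flag, since a short open initial piece of the segment $u_0u_1$ meets no $(d-1)$-simplex of $L$.

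We use two moves. A *turn* replaces a flag by another with the same first vertex. A *swap* exchanges $u_0$ and $u_1$ and keeps the rest.

**Lemma 3.6 (Turning).** If flags $f,g$ have the same first vertex $v$, then $w_g-w_f$ depends only on $f$, $g$, $L$ and the orientation data at $v$. In situation (G), it is computable in polynomial time for fixed $d$.

See Section 6.1 for the proof.

## 4 Evasion theorems for mobile networks

### 4.1 Main theorems

**Theorem 4.1 (Records determine evasion).** Let $d\ge2$ and $R\ge1$. Consider two mobile networks in $\mathbb R^d$ with the same sets $V$ and $F$. Suppose that, at every time $t$, their records agree and $K^R_t$ is connected. Then one network has an evasion path if and only if the other does.

**Theorem 4.2 (Polynomial time).** Fix $d\ge2$ and let $R\ge3$. Suppose that $K_t$ is constant on each open interval between times $0=t_0<\dots<t_m=1$. Suppose also that, at each $t_j$, the sensors are in general position and the neighbor graph is connected. Then the existence of an evasion path can be decided in time polynomial in $m$ and $|V|$. The input consists of $F$, the $d$-skeleta of the complexes $K_t$, and the neighbor graphs and determinant signs at the times $t_j$.

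Theorem 4.1 combines a static result with a dynamic one.

**Theorem 4.3 (Records determine roots).** If $P$ and $P'$ have the same record and $K^R(P)$ is connected, then $W(P')$ is a translate of $W(P)$. In particular, $P$ and $P'$ have the same roots.

**Definition 4.4 (Thread).** Let $0=t_0<\dots<t_m=1$ be a partition with windows $I_i=[t_{i-1},t_i]$. A *thread* over it is a sequence of classes $\alpha_i\in H^{d-1}(K_{I_i})$ such that, for each $j$, the classes of the windows containing $t_j$ restrict to the same separating root of $P_{t_j}$. The thread is *taut* if each $\alpha_i$ restricts to a root of $P_t$ for every $t\in I_i$.

**Theorem 4.5 (Spatiotemporal criterion).** A mobile network has an evasion path if and only if it has a taut thread over some partition.

*Proof of Theorem 4.1.* The two networks have the same complexes $K_I$. By Theorem 4.3, they have the same roots at every time. Hence they have the same taut threads, and Theorem 4.5 applies. ∎

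Threads that need not be taut involve roots only at the sample times $t_j$. In between, the sensors need only remember which overlaps occurred.

**Theorem 4.6 (Stability under sampling).** Fix a partition into $\varepsilon$-windows, where $\varepsilon<1/2$.

1. If some path has clearance greater than $1+2\varepsilon$, then there is a taut thread over this partition.
2. If there is a thread over this partition, then some path has clearance greater than $1-2\varepsilon$.

**Corollary 4.7 (Finitely many changes).** Suppose that $K_t=L_i$ for $t_{i-1}<t<t_i$, where $i=1,\dots,m$. Then $L_i\subset K_{t_{i-1}}\cap K_{t_i}$. An evasion path exists if and only if there are separating roots $\xi_j$ of $P_{t_j}$ with $\xi_{i-1}|_{L_i}=\xi_i|_{L_i}$ for all $i$.

We prove Theorem 4.3 in Section 6.3, and the last three statements in Section 6.4.

### 4.2 Relationship with earlier criteria

**Remark 4.8 (The case $R=1$).** Here the record consists of one Čech complex and the orientation data of overlapping sensors. The hypothesis of Theorem 4.1 says that the covered region is connected. We obtain a counterpart of [1, Theorem 3] in every dimension. It uses no distances, although in the plane orientation data carry more information than cyclic orders.

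**Remark 4.9 (The role of roots).** If we only asked the classes of a thread to be nonzero on the fence, we would get a one-sided homological test like those of [1, 9]. Roots supply the additional structure that [11] and [5] take as input in the form of cones and products. Theorem 4.3 says that local sensors can measure it.

## 5 Computing the roots

In this section $d$ is fixed, $R\ge3$, $P$ is in general position, and the neighbor graph is connected. We write $K=K(P)$ and use flags of $K$.

For a set of mutual neighbors, the orientation of every $d$-simplex is known. We can then test whether the hulls of two subsets meet. They do exactly when the subsets share a point or contain the two parts of a Radon partition of $d+2$ points. This applies to every set of diameter at most $6$.

**Transporting base points.** Fix a flag $f_0$.

**Proposition 5.1.** The functionals $w_f-w_{f_0}$ can be computed in polynomial time for all flags $f$.

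*Proof.* Every ordered pair of neighbors begins a flag, so turns and swaps connect all flags. Turns are handled by Lemma 3.6.

For a swap, apply (2) to the segment between the two base points. Let $\tau\in K$ be a $(d-1)$-simplex. If $\tau$ contains $u_0$ or $u_1$, the side rule puts both base points on one side of $\tau$, so there is no crossing. Otherwise, by general position, the segment crosses $\langle\tau\rangle$ exactly as the segment $u_0u_1$ does.

Suppose that it does. Call the endpoint nearer to the crossing $u$ and the other $u'$. Then $u$ is within $R+2\le2R$ of every vertex of $\tau$. It therefore suffices to test for a crossing when an endpoint $u$ is a neighbor of all of $\tau$.

In that case, a crossing occurs exactly when $u'-u$ lies in the cone spanned by the vectors from $u$ to $\tau$, and $u'\notin\langle\tau+u\rangle$. The first condition and the sign of the crossing are read from the data at $u$. The second condition can fail only if all $d+2$ points are mutual neighbors, and then we can test it. ∎

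**A linear program for each full flag.** Base points may lie inside Čech simplices, so $w_f$ need not belong to $W(P)$. We place a unit mass at $y_f$ and let it flow along the simplex of $f$ until it has left all Čech simplices.

Let $f$ be a full flag on the simplex $\tau$. Let $S\subset V$ be the union of all simplices of $K$ of dimension at most $d$ whose hulls meet $\langle\tau\rangle$. Simplices of $K$ have diameter at most $2$, so $S$ has diameter at most $6$. We can compute $S$: a simplex meeting $\langle\tau\rangle$ forms a set of mutual neighbors with $\tau$, and for such sets we can test intersection.

**Definition 5.2 (The polyhedron $Q_f$).** If no point of $S$ lies strictly on the chosen side of $\tau$, put $Q_f:=\{w_f\}$. Otherwise, consider the real $(d-1)$-cochains $\psi$ on the full simplex with vertex set $S$ such that:

1. $\psi(\beta)=0$ if $\langle\beta\rangle$ misses $\langle\tau\rangle$ or is a facet of $\langle S\rangle$;
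2. for each positively oriented $d$-simplex $\sigma\subset S$, the *mass*
$$\mu(\sigma):=\mathbf 1[\,y_f\in\langle\sigma\rangle\,]+\psi(\partial\sigma)$$
is nonnegative, and it is zero if $\sigma\in K$.

Extend each such $\psi$ by zero, and let $Q_f\subset Z(K)^*$ be the set of the functionals $w_f+\psi$.

These polynomially many constraints can be written down from the orientations in $S$ and the side rule.

**Proposition 5.3.** Every $Q_f$ is contained in $\operatorname{conv}W(P)$. If $H^{d-1}(K)\ne0$, then every element of $W(P)$ lies in some $Q_f$.

See Section 6.5 for the proof.

**The algorithm and its complexity.**

*Proof of Theorem 4.2.* We first compute the roots at each $t_j$. If $H^{d-1}(K)=0$, there are none. Otherwise, choose an integral basis of $Z(K)$ of polynomial bit size, and use it for coordinates on $Z(K)^*$.

By Propositions 5.1 and 5.3, we can optimize a linear function over the simplex

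$$\Delta:=\operatorname{conv}W(P)-w_{f_0}$$

by solving one linear program for each full flag. Breaking ties lexicographically gives a vertex of $\Delta$ in polynomial time [14]. The coordinates of the vertices are differences of winding numbers, so they are integers of polynomial bit size.

Given some vertices, take linear equations for their affine hull, and maximize and minimize each left-hand side over $\Delta$. Either a new vertex appears, or $\Delta$ lies in this hull. In the latter case, affine independence shows that we have all the vertices. Their nonzero differences are the roots.

There are at most $(|V|^d+1)^2$ roots at each time. Form a layered graph on the separating roots, joining roots at $t_{i-1}$ and $t_i$ when their restrictions to the intermediate complex agree. By Corollary 4.7, an evasion path exists exactly when some path passes through the layers in order. ∎

**Remark 5.4.** Under the same assumptions at the times of an arbitrary partition, the method decides whether a thread over it exists. Two roots are now joined when they extend to a common class on $K_{I_i}$, which is a linear system. Thus the test in Theorem 4.6 also takes polynomial time.

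## 6 Details about the evasion theorems

### 6.1 Proof of Lemma 3.6

Call a quantity *known* if it is determined by the data in the statement. Let $\mathcal F$ be the family of vectors from $v$ to its neighbors. If $\mathcal F$ does not span $\mathbb R^d$, append a basis of a complement. The new vectors take part in no dependence. By Fact 2.4, the determinant signs of the enlarged family are known up to a global sign, which we can prescribe by negating one new vector. We may therefore assume that $\mathcal F$ spans and that its determinant signs are known.

Form $\theta:=y_f-v$ using vectors $b_i$ from $\pm\mathcal F$. For independent $c_2,\dots,c_d\in\mathcal F$, the sign of $\det(\theta,c_2,\dots,c_d)$ is that of the first nonzero $\det(b_i,c_2,\dots,c_d)$. So the determinant signs of $\mathcal F+\theta$ are known, and $\theta$ lies in no hyperplane spanned by members of $\mathcal F$.

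Next adjoin $\tilde\theta:=y_g-v$ in the same way. It lies in no hyperplane spanned by members of $\mathcal F+\theta$. Hence the segment $[\theta,\tilde\theta]$ misses the span of any $d-2$ members of $\mathcal F$.

The segment $[y_f,y_g]$ is close to $v$. In both situations (E) and (G), it therefore misses every $(d-1)$-simplex of $L$ that does not have $v$ as a vertex. It meets a simplex $\rho+v$ exactly when some dependence is positive on $\theta,\tilde\theta$, negative on the vectors to $\rho$, and zero elsewhere. It then crosses the relative interior once, transversally, starting from the side of $\theta$.

By Cramer's rule, all of this is read from the determinant signs of $\theta$, $\tilde\theta$ and the vectors to $\rho$. Formula (2) now gives $w_g-w_f$. ∎

### 6.2 A subcomplex embedded by both configurations

An *affine dependence* of $P$ is a nonzero $\lambda\in\mathbb R^V$ with $\sum\lambda_v=0$ and $\sum\lambda_vP(v)=0$. If its support is minimal, its positive and negative supports form a *Radon pair*. The positive and negative supports of any affine dependence contain the two parts of a Radon pair [4, Section 3.7]. By taking differences of barycentric coordinates, we see that the following are equivalent:

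- $P$ embeds $L$;
- no affine dependence has both supports in $L$;
- no Radon pair has both parts in $L$.

Fix $P$, choose small weights $\eta_v>0$, and put

$$\pi_v(x):=|x-v|^2-\eta_v,\qquad B^r_v:=\{x:\pi_v(x)\le r^2\},\qquad D_v:=\{x:\pi_v(x)\le\pi_u(x)\text{ for all }u\}.$$

We take the weights so small that $v\in D_v$ and the nerve of $(B^r_v)$ is $K^r(P)$ for $r\in\{1,R\}$. We also require

$$\sum_v\lambda_v\big(|v|^2-\eta_v\big)\ne0\tag{3}$$

for every affine dependence $\lambda$ of minimal support. This excludes only finitely many hyperplanes of weights.

Let $A^r$ be the nerve of $(B^r_v\cap D_v)$, the weighted alpha complex [10]. This family has the same union as $(B^r_v)$. By Section 3.1, the inclusion $A^r\subset K^r(P)$ is a homotopy equivalence for $r\in\{1,R\}$. Also $A^1\subset A^R$.

**Lemma 6.1.** The configuration $P$ embeds $A^R$. Moreover, let $\sigma,\tau\in K^R(P)$ have intersecting hulls.

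1. Either $\tau+a\in K^R(P)$ for some $a\in\sigma$, or $\sigma+a\in K^R(P)$ for some $a\in\tau$.
2. If $\sigma\in A^R$, the first alternative holds.

*Proof.* Suppose that a minimal dependence $\lambda$ has both supports in $A^R$. The sum in (3) equals $\sum\lambda_v\big(\pi_v(x)-\min_u\pi_u(x)\big)$ for every $x$. This is at most $0$ when $x$ lies in all cells $D_v$ of the positive support. It is at least $0$ when $x$ lies in all cells of the negative support. This contradicts (3), so $P$ embeds $A^R$.

Now choose $x\in\bigcap_{v\in\sigma}B^R_v$ and $y\in\bigcap_{v\in\tau}B^R_v$. The function $\varphi(q):=|q-y|^2-|q-x|^2$ is affine, and $\varphi(v)=\pi_v(y)-\pi_v(x)$. If both alternatives in item 1 fail, then $\varphi>0$ on $\sigma$ and $\varphi<0$ on $\tau$. This is impossible because the hulls meet.

If $\sigma\in A^R$, choose $x$ also in every $D_v$ with $v\in\sigma$, and put $c:=\min_u\pi_u(x)$. Then $\varphi\le R^2-c$ on $\tau$, so $\varphi(a)\le R^2-c$ for some $a\in\sigma$. Since $\pi_a(x)=c$, we get $y\in B^R_a$. ∎

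**Proposition 6.2.** If $P'$ has the same record as $P$, then $P'$ embeds the complex $A^R$ constructed from $P$.

*Proof.* Write $K^R$ for the common Čech complex. Suppose that $(\sigma,\tau)$ is a Radon pair of $P'$ with $\sigma,\tau\in A^R$, and let $S:=\sigma\cup\tau$. Apply Lemma 6.1(1) to $P'$. After exchanging $\sigma$ and $\tau$ if necessary, we obtain $a\in\sigma$ with $\tau+a\in K^R$. Thus $a$ is a neighbor of every other point of $S$.

Forgetting the coefficient of $a$ identifies affine dependences on $S$ with linear dependences among the vectors from $a$ to $S-a$. Their sign patterns are the same for $P$ and $P'$. Hence $P$ has an affine dependence $\lambda$ on $S$ with

$$\lambda>0\text{ on }\sigma-a,\qquad\lambda<0\text{ on }\tau.$$

It is the only dependence of $P$ on $S$ up to scaling. Otherwise some dependence on $S$ would vanish at a point of $S-a$, and the same would hold for $P'$, against minimality.

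Since $P$ embeds $A^R$, we must have $\lambda_a<0$. So $\sigma-a$ is nonempty, and in $P$ its hull meets that of $\tau+a$. Lemma 6.1(2) gives $b\in\sigma-a$ with $\tau+a+b\in K^R$. Thus $b$ is also a neighbor of every other point of $S$.

The orientation data at $b$ now give an affine dependence $\tilde\lambda$ of $P$ on $S$ that is positive on $\sigma-b$ and negative on $\tau$. As $\tau$ is nonempty, $\tilde\lambda$ is a positive multiple of $\lambda$. But $\tilde\lambda_a>0>\lambda_a$, a contradiction. ∎

### 6.3 Proof of Theorem 4.3

We may assume that $H^{d-1}(K(P))\ne0$. The complex $A^R$ is connected, and both $P$ and $P'$ embed it. For a flag $f$ of $A^R$, let $w_f,w'_f\in Z(A^R)^*$ be its functionals in the two configurations.

A turn does not change $w'_f-w_f$, by Lemma 3.6. A swap changes neither $w_f$ nor $w'_f$. Indeed, the two base points are joined by a path running close to the relative interior of the simplex of the flag, on the chosen side if it is full. In an embedded complex, this path meets no $(d-1)$-simplex. Since $A^R$ is connected, turns and swaps connect all flags. Therefore

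$$w'_f-w_f\ \text{ does not depend on }f.\tag{4}$$

Call a full flag on $\tau\in A^1$ *free* if $A^1$ has no $d$-simplex $\tau+u$ with $u$ on the chosen side. By the orientation data, the free flags are the same for $P$ and $P'$.

In either configuration, the base point of a free flag lies in a face of the embedded complex $A^1$, and every face arises in this way. To see the latter, follow a generic path from the face to a different face. It first meets $A^1$ in the relative interior of a $(d-1)$-simplex, and it arrives from a free side.

In either configuration, the inclusion of the embedded $A^1$ in the union of unit balls is a homotopy equivalence. By Lemma 3.3, restriction to $A^1$ identifies $W(P)$ and $W(P')$ with

$$\{w_f|_{Z(A^1)}:f\text{ free}\}\quad\text{and}\quad\{w'_f|_{Z(A^1)}:f\text{ free}\}.$$

These sets are translates by (4). ∎

### 6.4 Proofs of Theorems 4.5 and 4.6 and Corollary 4.7

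All classes of a thread have the same restriction $\pm w_\Omega$ to the fence. Negating the thread if necessary, we assume that it is $w_\Omega$. Its roots then have the form $w_h-w_k$ with $h$ the inner face.

*Proof of Theorem 4.6.* For the window $I_i$, put

$$Y_i^\pm:=\Phi\cup\bigcup_{v\notin F}B\big(P_{t_{i-1}}(v),1\pm\varepsilon\big).$$

By (1), the corresponding convex families satisfy $Y_i^-\le X_t\le Y_i^+$ for all $t\in I_i$.

(1) Let $s$ have clearance greater than $1+2\varepsilon$. Then $s(I_i)$ misses $Y_i^+$, so it lies in one face $h$ of $Y_i^+$. The nerve of $Y_i^+$ contains $K_{I_i}$. Let $\alpha_i$ be the restriction of $w_h$ to $K_{I_i}$. For $t\in I_i$, it restricts to $w_{s(t)}$ on $K_t$. This is a separating root, because the unbounded face has class zero. Hence the $\alpha_i$ form a taut thread.

(2) Choose a point $p_j$ in the inner face of the thread at each $t_j$. Restrict $\alpha_i$ to the nerve of $Y_i^-$, once through $K_{t_{i-1}}$ and once through $K_{t_i}$. We obtain

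$$w_h-w_k=w_{h'}-w_{k'}$$

for faces of $Y_i^-$, where $h\ni p_{i-1}$ and $h'\ni p_i$ lie in $\Omega$ while $k,k'$ do not. Affine independence gives $h=h'$. During $I_i$, follow a path from $p_{i-1}$ to $p_i$ in this face. The resulting path has clearance greater than $1-2\varepsilon$. ∎

*Proof of Theorem 4.5.* An evasion path has clearance greater than $1+2\varepsilon$ for some small $\varepsilon>0$. Uniform continuity gives a partition into $\varepsilon$-windows, and Theorem 4.6(1) gives a taut thread.

For the converse, choose for each $t$ a number $\varepsilon(t)>0$ with $K_t^{1+\varepsilon(t)}=K_t$. This is possible because the balls are compact. Put $Y_t:=X_t^{1+\varepsilon(t)}$. If $I\ni t$ is an $\varepsilon(t)$-window, then (1) and Lemma 3.3 give

$$K_I=K_t,\qquad W(Y_t)=W(P_t),\qquad X_u\le Y_t\ \text{ for all }u\in I.\tag{5}$$

We use Cousin's lemma: given a neighborhood of each point of a compact interval, there is a partition in which every window lies in the neighborhood of one of its own points. A taut thread restricts to a taut thread over any refinement. So we may assume that every window $I_i$ satisfies (5) for some $t\in I_i$.

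Then $\alpha_i=w_h-w_k$ for faces $h\subset\Omega$ and $k$ of $Y_t$. Choose $p_i\in h$. By (5), at every time in $I_i$ the point $p_i$ is uncovered and lies in the inner face of the thread. In particular, $p_i$ and $p_{i+1}$ are joined by a path in $\Omega\setminus X_{t_i}$.

This path is compact, so it stays uncovered during a short interval around $t_i$. The intruder traverses it in that interval, and waits at $p_i$ for the rest of $I_i$. This gives an evasion path. ∎

*Proof of Corollary 4.7.* By (5), for $u$ near $t$ we have $K_u\subset K_t$, and restriction maps $W(P_t)$ into $W(P_u)$. This gives the stated inclusions. On $(t_{i-1},t_i)$, restriction is the identity and $W(P_u)$ has constant size. So $W(P_u)$ is locally constant there, and hence constant. It follows that a separating root at either endpoint restricts to a root at every interior time.

Given the $\xi_j$, cut each interval at its midpoint. A window adjacent to $t_j$ then has the complex $K_{t_j}$, and assigning $\xi_j$ to it gives a taut thread.

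Conversely, a taut thread gives a separating root $\xi(t)$ at each time $t$. For $u$ near $t$, the two times lie in a common window, so $\xi(u)=\xi(t)|_{K_u}$. Hence $\xi(u)$ is constant on $(t_{i-1},t_i)$ and equals the restriction of both $\xi(t_{i-1})$ and $\xi(t_i)$. Now apply Theorem 4.5. ∎

### 6.5 Proof of Proposition 5.3

Let $A:=A^1$. Let $\Sigma\subset X(P)$ be the union of the hulls of the simplices of $K$; by Carathéodory's theorem, simplices of dimension at most $d$ suffice. A class on $K$ is determined by its restriction to $A$. By Lemma 3.3, this restriction identifies $W(P)$ with the classes of the faces of the embedded $A$.

For a full flag $f$ on $\tau$, choose a convex open neighborhood $N$ of $\langle\tau\rangle$ so small that every hull of sensors missing $\langle\tau\rangle$ also misses $N$. We may assume $y_f\in N$. Call $f$ *exposed* if no point of $S$ lies strictly on its chosen side. In that case, the part of $N$ strictly on the chosen side is convex and misses $\Sigma$.

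**Each $Q_f$ lies in $\operatorname{conv}W(P)$.** If $f$ is exposed, then $y_f\notin\Sigma$. So $w_f$ is a class on $K$ that restricts to the class of a face of $A$, and $w_f\in W(P)$.

Otherwise, let $\alpha=w_f+\psi\in Q_f$, and let $\sigma\in K$ be a $d$-simplex. If $\langle\sigma\rangle$ meets $\langle\tau\rangle$, then $\sigma\subset S$ and $\alpha(\partial\sigma)=\mu(\sigma)=0$. If not, both $w_f$ and $\psi$ vanish on $\partial\sigma$. Hence $\alpha\in H^{d-1}(K)$, and it suffices to evaluate $\alpha$ on cycles of $A$.

Let $T$ be the weighted Delaunay triangulation of $\langle S\rangle$, that is, the nerve of the cells $D_v$ formed from the points of $S$ alone [10]. Cells only grow when points are removed, so $T$ contains every simplex of $A$ with vertices in $S$. In particular, it contains every simplex of $A$ that meets $N$.

For each $d$-simplex $\sigma\in T$ meeting $\langle\tau\rangle$, choose an interior point $y_\sigma\in N$. Take $y_\sigma=y_f$ for the simplex containing $y_f$. If $\beta\in T$ has $\psi(\beta)\ne0$, then $\langle\beta\rangle$ meets $\langle\tau\rangle$, and $\beta$ is shared by $d$-simplices $\sigma^-,\sigma^+\in T$ on its negative and positive sides. Join $y_{\sigma^-}$ to $y_{\sigma^+}$ by two segments through a point of $N$ in the relative interior of $\langle\beta\rangle$. This path stays in $N$, and the only $(d-1)$-simplex of $A$ that it can cross is $\beta$. By (2), the coefficient of $\beta$ in any $z\in Z(A)$ is

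$$z_\beta=w_{y_{\sigma^+}}(z)-w_{y_{\sigma^-}}(z).$$

Consequently,

$$\alpha(z)=w_f(z)+\sum_{\beta\in T}\psi(\beta)z_\beta=\sum_\sigma\mu(\sigma)\,w_{y_\sigma}(z),$$

where $\sigma$ ranges over the $d$-simplices of $T$ meeting $\langle\tau\rangle$.

The masses are nonnegative. They sum to $1$, because each $\psi(\beta)$ enters twice with opposite signs. If $\mu(\sigma)>0$, then $\sigma\notin A$. The point $y_\sigma$ then lies in no simplex of $A$, since such a simplex would belong to $T$ and hence equal $\sigma$. Thus $\alpha$ is a convex combination of classes of faces.

**Each element of $W(P)$ lies in some $Q_f$.** Let $h$ be a face of $X(P)$. Since $H^{d-1}(K)\ne0$, there is another face. Follow a generic polygonal path from $h$ to it. The winding class on $K$ is locally constant off $\Sigma$, and the two faces have different classes, so the path meets $\Sigma$. It first does so transversally, in the relative interior of a $(d-1)$-simplex $\tau\in K$.

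Let $p$ be a point of the path just before this moment, and let $f$ be a full flag on $\tau$ whose chosen side contains $p$. Then $p\in N\setminus\Sigma$ and $w_p=w_h$. If $f$ is exposed, the segment from $y_f$ to $p$ misses $\Sigma$, so $w_h=w_f\in Q_f$.

Otherwise, some $u\in S$ lies on the chosen side. Both $y_f$ and $p$ lie in the interior of $\langle\tau+u\rangle$, and hence in the convex open set $N\cap\operatorname{int}\langle S\rangle$. Let $\psi$ count the signed crossings of a generic path from $y_f$ to $p$ in this set. Condition 1 of Definition 5.2 holds by the choice of the path. Condition 2 holds because $\mu(\sigma)=\mathbf 1[\,p\in\langle\sigma\rangle\,]$ and $p\notin\Sigma$. Every $(d-1)$-simplex of $K$ crossed by the path lies in $S$, so (2) gives $w_h=w_f+\psi\in Q_f$. ∎

## 7 Discussion

Čech complexes and local orientations determine whether an evasion path exists in every dimension, as long as the sensors remain in communication. The scale parameter of the spatiotemporal filtration removes the need for a connected covered region, and the interval parameter removes the need for finitely many changes.

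Our polynomial time algorithm needs $R\ge3$ and general position at the times of change. For $1\le R<3$, we prove that the records determine the answer, but we do not know an efficient way to compute it. We also leave open which local measurements determine the homotopy type of the space of evasion paths.
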